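\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\providecommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\Sp}{\mathop{\mathrm{Sp}}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\da}{\dagger}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\par\noindent{\em Proof.}}{\hfill$\square$\par\medskip}

\begin{document}
\title{The exact error-disturbance relation: Arbitrary states and observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation proved by Ozawa in 2003 restricts, for every apparatus, the
root-mean-square error in measuring one observable and the disturbance caused on
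another. It has been sharpened several times since 2013, but the known bounds
are in general not attainable. Here, we obtain a necessary and sufficient
error-disturbance relation for any mixed state and any two observables with
finite variances. For a finite-level system, the attainable errors and
disturbances are given exactly by one semidefinite program, whose solutions
yield the optimal measuring processes. Already for a qubit, the exact limit can
exceed every bound valid for joint measurements by an arbitrarily large factor.
For position and momentum, we find the least sum of the squared error and
disturbance in closed form for a family of non-Gaussian mixed states.
\end{abstract}

\section{Universally valid EDRs}

In 1927, Heisenberg \cite{Hei27} proposed the error-disturbance relation (EDR)
$\ep(Q)\eta(P)\ge\hbar/2$ for the error of a position measurement and the
disturbance of the momentum. For root-mean-square (rms) errors this relation can
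be violated. In 2003, Ozawa \cite{Oza03} replaced it by
\begin{equation}\label{eq:O}
\ep(A)\eta(B)+\ep(A)\sigma(B)+\sigma(A)\eta(B)\ge C_{AB},
\end{equation}
where $\sigma$ is the standard deviation in the input state $\rho$ and
$C_{AB}=\frac12|\Tr\rho[A,B]|$. Ref.~\cite{Oza14a} gives an account of this
development, together with a version of Eq.~(\ref{eq:O}) for locally uniform
errors.

In 2013, Branciard \cite{Bra13,Bra14} obtained the stronger relation
\begin{equation}\label{eq:B}
\ep(A)^2\sigma(B)^2+\sigma(A)^2\eta(B)^2
+2\ep(A)\eta(B)\sqrt{\sigma(A)^2\sigma(B)^2-C_{AB}^2}\ge C_{AB}^2,
\end{equation}
which is tight for joint measurements in pure states. In 2014, Ozawa
\cite{Oza14b} showed that $C_{AB}$ can be raised to
$\frac12\Tr|\sqrt\rho[A,B]\sqrt\rho|$. Subsequently, Chen, Wang, and Yuan
\cite{CWY24} gave a still stronger bound by semidefinite programming, and noted
that it is not tight for mixed states. Very recently, the optimal error of joint
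measurements has been studied by polynomial matrix programming \cite{PMP26}.

All these bounds hold for joint measurements, where any real number may be
reported as the value of $B$. In a disturbance experiment, however, $B$ itself
is measured after the interaction, so its value lies in the spectrum $\Sp B$.
Branciard \cite{Bra13,Bra14} pointed this out and used it for two-valued
observables. The resulting relations are tight for certain states and
observables \cite{Bra13,Oza14b}, but to our knowledge the general problem has
remained open: given $A$, $B$, and $\rho$, which values of $\ep(A)$ and
$\eta(B)$ can be attained together? In what follows, we answer this question.

\section{Error and disturbance of a measuring process}

Let $\cH$ be a separable Hilbert space, $A$ and $B$ self-adjoint operators, and
$\rho$ a density operator. We write $R=\sqrt\rho$ and assume that $AR$ and $BR$
are Hilbert--Schmidt operators, i.e., that both variances are finite. For real
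$x$, the expression $(A-x)\rho(A-x)$ stands for the trace class operator
$[(A-x)R][(A-x)R]^\da$, and similarly for $B$.

A {\em measuring process} $(\cK,\ket\xi,U,M)$ consists of a probe space, an
initial probe state, a unitary $U$ on $\cH\otimes\cK$, and a meter observable
$M$ on $\cK$. Put $V\phi=U(\phi\otimes\xi)$, $\hat A=I\otimes M$, and
$\hat B=B\otimes I$. Then, the rms error and disturbance of
Refs.~\cite{Oza03,Oza14a} are
\begin{equation}\label{eq:def}
\ep=\ep(A)=\|\hat AVR-VAR\|_2,\qquad \eta=\eta(B)=\|\hat BVR-VBR\|_2,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We take $\ep=\infty$ unless
$\hat AVR$ is Hilbert--Schmidt, and likewise for $\eta$. For $\lambda>0$, define
\begin{equation}
f(\lambda)=\inf(\ep^2+\lambda\eta^2),
\end{equation}
the infimum being over all measuring processes.

More generally, we call $(V,\hat A,\hat B)$ a {\em model} if $V$ is an isometry
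from $\cH$ into a Hilbert space on which $\hat A$ and $\hat B$ are self-adjoint
operators with commuting spectral measures, and $\Sp\hat B\subset\Sp B$.
Eq.~(\ref{eq:def}) applies to any model. A {\em joint measurement} is the same
object without the condition on $\Sp\hat B$.

\section{Spin measurements beyond the joint-measurement bounds}\label{se:spin}

We first show that no bound for joint measurements can give $f(\lambda)$, even
up to a constant factor. Let $A=\sigma_x$, $B=\sigma_z$, and
\[
\rho=\tfrac12(I+s\sigma_x+s\sigma_z),\qquad 0<s<1/\sqrt2,\qquad \kappa=1-2s^2.
\]
Consider the joint measurement that measures $\sigma_x$ precisely and, on the
outcome $a=\pm1$, reports $s/(1+as)$ for $B$. It has $\ep=0$ and
$\eta^2=\kappa/(1-s^2)\le2\kappa$. Hence, any lower bound on
$\ep^2+\kappa\eta^2$ valid for all joint measurements is at most $2\kappa^2$.

Now take a measuring process with $\ep<\infty$, and write
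$B'=V^\da\hat BV=x_0I+\mathbf{x}\cdot\boldsymbol\sigma$. Since $\|B'\|\le1$, we
have $|x_0|+|x_z|\le1$, so that
\[
\eta^2=2-2(sx_0+x_z)\ge2(1-s)(1-|x_z|).
\]
The matrix $(\hat AVR)^\da\hat BVR$ is Hermitian, and $R$ is real and symmetric.
Thus,
\[
\mathrm{Im}\,\Tr[\sigma_y(VAR-\hat AVR)^\da\hat BVR]
=\frac{1}{2i}\Tr(\sigma_yR[\sigma_x,B']R)=-2x_z\det R=-x_z\sqrt\kappa,
\]
and the Schwarz inequality gives $\ep\ge\sqrt\kappa\,|x_z|$. Consequently,
\begin{equation}
f(\kappa)\ge\kappa\min_{u\in\R}\,[u^2+2(1-s)(1-u)]=\kappa(1-s^2)\ge\kappa/2.
\end{equation}
The true limit exceeds every joint-measurement bound by a factor of at least
$1/(4\kappa)$, which diverges as $\kappa\to0$. Branciard's refinement for
two-valued $B$ replaces $\eta^2$ by $\eta^2(1-\eta^2/4)$. For $\eta^2\le2$ this
gains a factor of at most two, so the ratio still diverges.

\section{Exact EDR}

Call a Hilbert--Schmidt operator $J$ on $\cH$ {\em admissible} if $JR=RJ^\da$,
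and put
\begin{equation}
\Gamma(J)=i\,[(AR)J^\da-J(AR)^\da]-JJ^\da.
\end{equation}
For example, $J=RL$ is admissible for any bounded self-adjoint $L$, and then
$\Gamma(J)=i[A,RLR]-RL^2R$. We call a self-adjoint trace class operator $Z$ a
{\em $\lambda$-certificate} if for every $b\in\Sp B$ there is an admissible
$J_b$ such that
\begin{equation}\label{eq:ric}
Z\le\Gamma(J_b)+\lambda(B-b)\rho(B-b).
\end{equation}
This is a Riccati inequality for $J_b$. It involves only $A$, $B$, and $\rho$,
and makes no reference to the probe or to the values of the meter.

\begin{Theorem}\label{th:main}
For every $\lambda>0$ and every $\lambda$-certificate $Z$, all measuring
processes satisfy
\begin{equation}\label{eq:EDR}
\ep(A)^2+\lambda\,\eta(B)^2\ge\Tr Z.
\end{equation}
For every $\lambda>0$ there is a $\lambda$-certificate with $\Tr Z=f(\lambda)$.
Moreover, for $e,h\ge0$ the following conditions are equivalent.
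\begin{enumerate}
\item For every $\delta>0$, some measuring process has $\ep^2\le e+\delta$ and
$\eta^2\le h+\delta$.
\item $e+\lambda h\ge\Tr Z$ for every $\lambda>0$ and every
$\lambda$-certificate $Z$.
\end{enumerate}
\end{Theorem}

Thus, Eq.~(\ref{eq:EDR}) implies every universally valid relation whose
left-hand side is a continuous nondecreasing function of $(\ep,\eta)$ for given
$A,B,\rho$. These include Eqs.~(\ref{eq:O}) and (\ref{eq:B}) and the bounds of
Refs.~\cite{Oza14b,CWY24}.

\section{Derivation of the exact EDR}\label{se:proof}

Fix $\lambda>0$, and for $x\in\R$ and $b\in\Sp B$ put
\[
C(x,b)=(A-x)\rho(A-x)+\lambda(B-b)\rho(B-b).
\]
We first characterize $f(\lambda)$ by the condition
\begin{equation}\label{eq:dual}
Z\le C(x,b)\quad\mbox{for all }(x,b)\in\R\times\Sp B,
\end{equation}
and then eliminate $x$. The first part is the duality of quantum decision
theory due to Holevo \cite{Hol73} and to Yuen, Kennedy, and Lax \cite{YKL75};
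see Ref.~\cite{HO23} for its form in estimation theory. We include a proof,
since here the cost is unbounded and the outcome must be realized as a
disturbance.

A positive operator valued measure (POVM) $\{\Pi_k\}$ with labels
$(x_k,b_k)\in\R\times\Sp B$ defines a model by $V=\bigoplus_k\sqrt{\Pi_k}$,
$\hat A=\bigoplus_kx_k$, and $\hat B=\bigoplus_kb_k$. For this model,
\begin{equation}\label{eq:cost}
\ep^2+\lambda\eta^2=\sum_k\Tr[\Pi_kC(x_k,b_k)].
\end{equation}
Let $f_0(\lambda)$ be the infimum of this sum over finite labelled POVMs.

\medskip\noindent
{\em Step 1. If Eq.~(\ref{eq:dual}) holds, then every model satisfies
Eq.~(\ref{eq:EDR}).}
Let $\delta>0$. Choose Borel maps $u:\R\to\R$ and $v:\Sp B\to\Sp B$ with
countable ranges that move each point by at most $\delta$. Replacing
$\hat A,\hat B$ by $u(\hat A),v(\hat B)$ changes $\ep$ and $\eta$ by at most
$\delta$, since $\|VR\|_2=1$. Let $F_k$ be the joint eigenprojections of the new
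pair, with eigenvalues $(x_k,b_k)$. Then Eq.~(\ref{eq:cost}) holds with
$\Pi_k=V^\da F_kV$, and the sum is at least $\sum_k\Tr[\Pi_kZ]=\Tr Z$. Letting
$\delta\to0$ proves the claim.

\medskip\noindent
{\em Step 2. Every finite labelled POVM is realized by a measuring process, with
the same $\ep$ and with $\eta$ changed by at most a given $\delta>0$.}
Suppose that there are $m$ outcomes. Since $b_k\in\Sp B$, there are unit vectors
$\chi_k$ with $\|(B-b_k)\chi_k\|\le\delta$. Take $\cK=\mathbf{C}^m\otimes\cH$ and
\begin{equation}\label{eq:V}
V\phi=\sum_k\chi_k\otimes\ket k\otimes\sqrt{\Pi_k}\,\phi,\qquad
M=\sum_kx_k\ket k\bra k\otimes I.
\end{equation}
For a unit vector $\xi\in\cK$, the subspaces $\cH\otimes\xi$ and $V\cH$ have
orthogonal complements of equal dimension; if $\dim\cH=\infty$, both complements
are infinite dimensional. Hence, $\phi\otimes\xi\mapsto V\phi$ extends to a
unitary $U$. The error is that of the POVM. The operator $(B\otimes I)V$ differs
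from $\sum_kb_k\chi_k\otimes\ket k\otimes\sqrt{\Pi_k}$ by at most $\delta$ in
norm, which proves the claim. In particular, $f(\lambda)\le f_0(\lambda)$.

\medskip\noindent
{\em Step 3. Some $Z$ satisfies Eq.~(\ref{eq:dual}) and
$\Tr Z\ge f_0(\lambda)$.}
For $m$-tuples of self-adjoint trace class operators, define
\[
g(X_1,\ldots,X_m)=\sup\{\Tr Z\mid Z\le X_k\mbox{ for all }k\}.
\]
This functional is superadditive and positively homogeneous. It satisfies
$-\sum_k\Tr|X_k|\le g\le\Tr X_1$, where the lower bound comes from
$Z=-\sum_k|X_k|$. Choose a dense sequence $(x_k,b_k)$ in $\R\times\Sp B$, and
put $C_k=C(x_k,b_k)$.

By the Hahn--Banach theorem, there is a linear functional $\ell\ge g$ that
agrees with $g$ at $(C_1,\ldots,C_m)$. The lower bound on $g$ makes $\ell$
bounded, so $\ell(X_1,\ldots,X_m)=\sum_k\Tr[\Pi_kX_k]$ with bounded self-adjoint
$\Pi_k$. Since $g\ge0$ on positive tuples, we have $\Pi_k\ge0$. Since
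$g(X,\ldots,X)=\Tr X$ for all $X$, we have $\sum_k\Pi_k=I$. Thus,
$g(C_1,\ldots,C_m)\ge f_0(\lambda)$, and there is $Z_m$ with $Z_m\le C_k$ for
$k\le m$ and $\Tr Z_m\ge f_0(\lambda)-1/m$.

The positive operators $C_1-Z_m$ have bounded traces, so a subsequence converges
in the weak operator topology to a positive operator $C_1-Z$. By Fatou's lemma,
$\Tr(C_1-Z)\le\Tr C_1-f_0(\lambda)$. Hence, $Z$ is of trace class and
$\Tr Z\ge f_0(\lambda)$. Finally, $Z\le C_k$ for all $k$, and
Eq.~(\ref{eq:dual}) follows by continuity.

\medskip\noindent
{\em Step 4. Eq.~(\ref{eq:dual}) holds if and only if $Z$ is a
$\lambda$-certificate.}
For admissible $J$ and real $x$, expansion gives
\begin{equation}\label{eq:sq}
(A-x)\rho(A-x)-\Gamma(J)=[(A-x)R+iJ]\,[(A-x)R+iJ]^\da\ge0,
\end{equation}
because the terms containing both $x$ and $J$ add up to $ix(RJ^\da-JR)=0$. Thus,
Eq.~(\ref{eq:ric}) implies Eq.~(\ref{eq:dual}).

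For the converse we use Rosenblum's operator Fej\'er--Riesz theorem
\cite{Ros68,DR09}: a trigonometric polynomial of degree at most one, with
bounded operator coefficients and positive semidefinite on the unit circle,
equals $(G_0+\zeta G_1)^\da(G_0+\zeta G_1)$ for some bounded $G_0,G_1$.
Fix $b$, and let $p(x)=C(x,b)-Z\ge0$. Under the substitution
$\zeta=(x-i)/(x+i)$, the function $p(x)/(1+x^2)$ is such a trigonometric
polynomial. Hence, $p(x)=(xS-T)(xS-T)^\da$ with bounded $S,T$. Comparing
coefficients, we obtain
\begin{align}
SS^\da&=\rho,\\
ST^\da+TS^\da&=(AR)R+R(AR)^\da,\label{eq:c1}\\
TT^\da&=A\rho A+\lambda(B-b)\rho(B-b)-Z.\label{eq:c0}
\end{align}
The last equation shows that $T$ is Hilbert--Schmidt. The first gives a polar
decomposition $S=RW$ with a partial isometry $W$. Define $J$ by $TW^\da=AR+iJ$.
Then $TS^\da=(AR+iJ)R$, so that Eq.~(\ref{eq:c1}) reduces to $JR=RJ^\da$. By
Eq.~(\ref{eq:sq}) at $x=0$,
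\[
TT^\da\ge TW^\da WT^\da=A\rho A-\Gamma(J).
\]
Substitution in Eq.~(\ref{eq:c0}) gives Eq.~(\ref{eq:ric}) with $J_b=J$.

\medskip\noindent
{\em Step 5. Conclusion.}
Steps 1 and 4 prove Eq.~(\ref{eq:EDR}), and hence (i)$\Rightarrow$(ii). The
operator found in Step 3 satisfies
$f(\lambda)\ge\Tr Z\ge f_0(\lambda)\ge f(\lambda)$, so all three numbers agree.
By Step 1, $f(\lambda)$ is also the infimum over all models.

Let $\Omega$ be the closure of the set of pairs $(e',h')$ such that
$e'\ge\ep^2$ and $h'\ge\eta^2$ for some finite labelled POVM. It is convex,
since POVMs can be mixed, and its points satisfy (i) by Step 2. If
$(e,h)\notin\Omega$, then there are $\mu,\nu\ge0$ with
$\mu e+\nu h<\inf_\Omega(\mu e'+\nu h')$. Since $\Omega$ lies in the positive
quadrant, this strict inequality survives a small increase of $\mu$ and $\nu$,
so we may assume $\mu,\nu>0$. Then $e+\lambda h<f_0(\lambda)$ for
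$\lambda=\nu/\mu$, and (ii) fails. This completes the proof of
Theorem~\ref{th:main}.

\section{Finite-level systems}\label{se:finite}

Suppose that $\dim\cH=d<\infty$ and that $B$ has $n$ distinct eigenvalues $b$,
with spectral projections $P_b$. Semidefinite programs are known for several
state-independent trade-offs with finitely many outcomes \cite{SRW16,HW18}. Our
meter has an arbitrary real spectrum. Nevertheless, as in Personick's estimation
of one real parameter \cite{Per71}, only its first two moments matter once $b$
is fixed.

A measuring process determines the POVM $E_b=V^\da(P_b\otimes I)V$ of a
subsequent measurement of $B$. In every vector state $\phi$ we have
\begin{equation}\label{eq:D}
\eta(B,\phi)^2=\bra\phi\cD\ket\phi,\qquad \cD=\sum_b(B-b)E_b(B-b).
\end{equation}

\begin{Lemma}\label{le:nf}
Suppose that a measuring process has finite error on a subspace $\cS$ of $\cH$.
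Then there are Hermitian matrices $M_b$ on $\cH$ such that
\begin{equation}\label{eq:nf}
\ep(A,\phi)^2\ge\sum_b\|(M_b\sqrt{E_b}-\sqrt{E_b}A)\phi\|^2
\end{equation}
for all unit vectors $\phi\in\cS$. Conversely, any POVM $\{E_b\}$ and any
Hermitian matrices $M_b$ arise from a measuring process with $\dim\cK=nd$, for
which Eq.~(\ref{eq:nf}) is an equality in every state.
\end{Lemma}

\begin{Proof}
Take polar decompositions $(P_b\otimes I)V=W_b\sqrt{E_b}$. Since $P_b\otimes I$
commutes with $\hat A$, for $\phi\in\cS$ we have
\[
\ep(A,\phi)^2=\sum_b\|\hat AW_b\sqrt{E_b}\phi-W_b\sqrt{E_b}A\phi\|^2
\ge\sum_b\|W_b^\da\hat AW_b\sqrt{E_b}\phi-\sqrt{E_b}A\phi\|^2.
\]
The operator $W_b^\da\hat AW_b$ is defined and symmetric on $\sqrt{E_b}\cS$.
Its restriction to that subspace extends to a Hermitian matrix $M_b$ on $\cH$.
Conversely, choose unit eigenvectors $\chi_b$ of $B$, and use the construction
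of Eq.~(\ref{eq:V}) with
\begin{equation}\label{eq:opt}
V\phi=\sum_b\chi_b\otimes\ket b\otimes\sqrt{E_b}\,\phi,\qquad
M=\sum_b\ket b\bra b\otimes M_b.
\end{equation}
Direct substitution gives the POVM $\{E_b\}$ and equality in Eq.~(\ref{eq:nf}).
\end{Proof}

We call a family of Hermitian $d\times d$ matrices $(E_b,X_b,Y_b)$ {\em
feasible} if
\begin{equation}\label{eq:lmi}
\sum_bE_b=I,\qquad
\begin{pmatrix}E_b&X_b\\X_b&Y_b\end{pmatrix}\ge0\quad\mbox{for every }b.
\end{equation}
To such a family we associate the matrix $\cD$ of Eq.~(\ref{eq:D}) and
\begin{equation}
\cN=A^2+\sum_b(Y_b-X_bA-AX_b).
\end{equation}

\begin{Theorem}\label{th:sdp}
For any state $\rho$ and any real numbers $e,h$, the following conditions are
equivalent.
\begin{enumerate}
\item Some measuring process has $\ep(A)^2=e$ and $\eta(B)^2=h$.
\item Some measuring process with $\dim\cK=nd$ has $\ep(A)^2=e$ and
$\eta(B)^2=h$.
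\item Some feasible family has $\Tr[\rho\cN]=e$ and $\Tr[\rho\cD]=h$.
\end{enumerate}
\end{Theorem}

\begin{Proof}
Assume (i). Apply Lemma~\ref{le:nf} with $\cS$ the support of $\rho$, and put
\begin{equation}\label{eq:XY}
X_b=\sqrt{E_b}M_b\sqrt{E_b},\qquad Y_b=\sqrt{E_b}M_b^2\sqrt{E_b}.
\end{equation}
This family is feasible, and the right-hand side of Eq.~(\ref{eq:nf}) is
$\bra\phi\cN\ket\phi$. Averaging over the eigenvectors of $\rho$ gives
$\Tr[\rho\cN]\le e$ and $\Tr[\rho\cD]=h$. Adding a nonnegative multiple of $I$
to one $Y_b$ gives (iii).

Assume (iii). Positivity in Eq.~(\ref{eq:lmi}) implies that $X_b$ is supported
on the range of $E_b$ and that $Y_b\ge X_bE_b^{-1}X_b$, where the inverse is
taken on that range. Put $M_b=E_b^{-1/2}X_bE_b^{-1/2}$. Then
$X_b=\sqrt{E_b}M_b\sqrt{E_b}$ and $Y_b\ge\sqrt{E_b}M_b^2\sqrt{E_b}$. Thus, the
process (\ref{eq:opt}) satisfies
\begin{equation}\label{eq:below}
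\ep(A,\phi)^2\le\bra\phi\cN\ket\phi
\end{equation}
in every state, so that $\ep^2\le e$ and $\eta^2=h$. Adding a constant to the
meter leaves $\eta$ unchanged and varies $\ep$ continuously up to infinity.
Hence, (ii) follows. The implication (ii)$\Rightarrow$(i) is trivial.
\end{Proof}

Both $\cN$ and $\cD$ are affine in the variables. Therefore, the infimum of the
squared error at a prescribed disturbance is the value of a single semidefinite
program with $n$ blocks of size $2d$. No relaxation and no discretization of the
meter is involved.

\section{Error-free and non-disturbing measurements}

We continue with a finite-level system, and assume in this section that $\rho$
is invertible. The meter can then be optimized explicitly. Let $t_{bj}$ and
$\ket{v_{bj}}$ be the eigenvalues and orthonormal eigenvectors of $RE_bR$. Among
the measuring processes with a given POVM $\{E_b\}$, the least squared error is
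\begin{equation}\label{eq:fisher}
\ep^2=\frac12\sum_b\sum_{j,k}
\frac{|\bra{v_{bj}}R[E_b,A]R\ket{v_{bk}}|^2}{t_{bj}+t_{bk}},
\end{equation}
where terms with a zero denominator are omitted. This is a quarter of the
quantum Fisher information of the family
$\bigoplus_bRe^{i\theta A}E_be^{-i\theta A}R$ at $\theta=0$. It is a form of the
purification formula for Fisher information \cite{FI08,EMD11}, and is related to
Hall's exact uncertainty relation \cite{Hal01}.

To verify Eq.~(\ref{eq:fisher}), fix $b$ and take a singular value decomposition
$\sqrt{E_b}R=\sum_js_j\ket{u_j}\bra{v_j}$, so that $t_j=s_j^2$. Put
$G_{jk}=\bra{u_j}\sqrt{E_b}AR\ket{v_k}$. By Lemma~\ref{le:nf}, we have to
minimize
\[
\frac12\sum_{j,k}
\bigl(|m_{jk}s_k-G_{jk}|^2+|m_{jk}s_j-\overline{G_{kj}}|^2\bigr)
\]
over Hermitian matrices $(m_{jk})$. If $s_j=0$, then $\sqrt{E_b}\,u_j=0$ and
$G_{jk}=0$, so pairs with $s_j=s_k=0$ contribute nothing. Every other bracket is
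minimized by $m_{jk}=(s_kG_{jk}+s_j\overline{G_{kj}})/(t_j+t_k)$, which is a
Hermitian choice. Its minimum is $|s_jG_{jk}-s_k\overline{G_{kj}}|^2/(t_j+t_k)$,
and $s_jG_{jk}-s_k\overline{G_{kj}}=\bra{v_j}R[E_b,A]R\ket{v_k}$. This proves
the formula.

For non-disturbing and error-free measurements, Eq.~(\ref{eq:O}) gives
$\ep\sigma(B)\ge C_{AB}$ and $\sigma(A)\eta\ge C_{AB}$, respectively. We can now
replace these bounds by attained values.

If $\eta=0$, then $E_b(B-b)=0$ by Eq.~(\ref{eq:D}). Hence, $E_b\le P_b$, and so
$E_b=P_b$. The least error is given by Eq.~(\ref{eq:fisher}) with $E_b=P_b$.

By Eq.~(\ref{eq:fisher}), $\ep=0$ is possible precisely when every $E_b$
commutes with $A$. If $A$ is nondegenerate with eigenvectors $\ket a$, these
POVMs are the diagonal ones, and the least squared disturbance is
\begin{equation}
\eta^2=\sum_a\min_{b\in\Sp B}\bra a(B-b)\rho(B-b)\ket a.
\end{equation}

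\section{Position measurement in phase-insensitive states}

We return to Heisenberg's pair $A=Q$, $B=P$, in units with $\hbar=1$. Let
$\ket n$ be the number states for $a=(Q+iP)/\sqrt2$, and let
\[
\rho=\sum_{n\ge0}p_n\ket n\bra n,\qquad p_n>0,\qquad
\sum_n(n+1)\Bigl(p_n+\frac{p_{n+1}^2}{p_n}\Bigr)<\infty.
\]
Define $\gamma_0=1$ and
\begin{equation}
w_n=\sqrt{n+1}\,\frac{p_n+p_{n+1}}{2p_n},\qquad
\gamma_{n+1}=w_n^2\gamma_n,\qquad
z=\frac12\sum_n(n+1)\Bigl(p_n-\frac{p_{n+1}^2}{p_n}\Bigr).
\end{equation}
The number $z$ is a lower bound of the right logarithmic derivative type, known
from estimation theory \cite{YL73,Hol77}. We determine its defect and when it is
exact. The argument adapts the moment criterion of Berger and of Gellar and
Wallen for subnormal weighted shifts \cite{GW70}; for subnormal operators as
generalized observables, see Ref.~\cite{HS00}.

\begin{Theorem}\label{th:QP}
The infimum of $\ep(Q)^2+\eta(P)^2$ over all measuring processes is
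\begin{equation}\label{eq:QP}
f(1)=z+2\inf\sum_np_n\|T\phi_n-w_n\phi_{n+1}\|^2,
\end{equation}
where $T$ ranges over self-adjoint operators on any Hilbert space and the
$\phi_n$ over unit vectors in the domain of $T$. Moreover, $f(1)=z$ if and only
if $\gamma_n=\int t^n\,\nu(dt)$ for all $n$, for some probability measure $\nu$
on $[0,\infty)$.
\end{Theorem}

\begin{Proof}
By Section~\ref{se:proof}, we may take the infimum over models. Since
$\Sp P=\R$, a model is the same as an orthonormal sequence $e_n=V\ket n$
together with a normal operator $L=(\hat A-i\hat B)/\sqrt2$. Its error and
disturbance are finite precisely when $\sum_np_n\|Le_n\|^2<\infty$. By the
parallelogram law,
\[
\ep^2+\eta^2=\sum_np_n\bigl(\|Le_n-\sqrt{n+1}\,e_{n+1}\|^2
+\|L^\da e_n-\sqrt n\,e_{n-1}\|^2\bigr).
\]
Expanding and using $\|L^\da e_n\|=\|Le_n\|$, we obtain
\begin{align*}
\ep^2+\eta^2
&=\sum_np_n\bigl(2\|Le_n\|^2
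-4w_n\,\mathrm{Re}\langle e_{n+1}|Le_n\rangle+2n+1\bigr)\\
&=z+2\sum_np_n\|Le_n-w_ne_{n+1}\|^2,
\end{align*}
since $z=\sum_np_n(2n+1-2w_n^2)$. All the series converge absolutely, because
$\sum_np_nw_n^2<\infty$.

Write $L=W|L|$ with a unitary $W$ commuting with $|L|$. Then $T=|L|$ and
$\phi_n=W^{-n}e_n$ satisfy
$\|T\phi_n-w_n\phi_{n+1}\|=\|Le_n-w_ne_{n+1}\|$. Conversely, given $T$ and
$\phi_n$, the same equality holds for $L=S\otimes T$ and
$e_n=\ket n\otimes\phi_n$, where $S$ is the bilateral shift on
$\ell^2(\mathbf{Z})$. This proves Eq.~(\ref{eq:QP}).

If $\nu$ exists, let $T$ be multiplication by $\sqrt t$ on $L^2(\nu)$, and let
$\phi_n=t^{n/2}/\sqrt{\gamma_n}$. Then the sum in Eq.~(\ref{eq:QP}) vanishes.

Conversely, suppose that the infimum is zero. Along a minimizing sequence, we
have $\|T\phi_n-w_n\phi_{n+1}\|\to0$ for each $n$. Thus, for each $n$ the
distributions of $T^2$ in $\phi_n$ have bounded means and are tight. A diagonal
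subsequence converges weakly, for all $n$, to probability measures $\nu_n$ on
$[0,\infty)$. For every continuous $g$ with compact support,
\[
\langle T\phi_n|g(T^2)T\phi_n\rangle
-w_n^2\langle\phi_{n+1}|g(T^2)\phi_{n+1}\rangle\to0.
\]
Hence, $t\,\nu_n(dt)=w_n^2\,\nu_{n+1}(dt)$. By induction,
$t^n\nu_0(dt)=\gamma_n\nu_n(dt)$, so that $\nu=\nu_0$ has the required moments.
\end{Proof}

Consider the states determined by
\begin{equation}\label{eq:katz}
(n+1)p_{n+1}=(\alpha n+\beta)p_n,\qquad 0\le\alpha<1,\quad\beta>0.
\end{equation}
For $\alpha>0$ the number distribution is negative binomial, with
$p_0=(1-\alpha)^{\beta/\alpha}$, and $\beta=\alpha$ gives the thermal states.
For $\alpha=0$ we have the phase-averaged coherent state with mean number
$\beta$, and $p_0=e^{-\beta}$. Summing Eq.~(\ref{eq:katz}) shows that the mean
number satisfies $\bar n=\alpha\bar n+\beta$. Hence,
\[
2z=\bar n+1-\sum_n(\alpha n+\beta)p_{n+1}=1+\alpha+(\beta-\alpha)p_0.
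\]
With $c=(1+\beta)/(1+\alpha)$ and $(c)_n=c(c+1)\cdots(c+n-1)$, we also have
\[
w_n=\frac{1+\alpha}{2}\,\frac{n+c}{\sqrt{n+1}},\qquad
\gamma_n=\Bigl(\frac{1+\alpha}{2}\Bigr)^{2n}\frac{(c)_n^2}{n!}.
\]

If $c<1$, then $(c)_n^2/n!$ is the $n$th moment of the product of independent
$\mathrm{Gamma}(c)$ and $\mathrm{Beta}(c,1-c)$ variables. If $c=1$, the Gamma
variable alone suffices. Therefore, for $0<\beta\le\alpha<1$ the exact limit is
\begin{equation}\label{eq:closed}
\inf\,[\ep(Q)^2+\eta(P)^2]
=\frac{1+\alpha-(\alpha-\beta)(1-\alpha)^{\beta/\alpha}}{2}.
\end{equation}
These mixed states are non-Gaussian whenever $\beta<\alpha$.

If $c>1$, no nonnegative random variable $X$ has the moments $(c)_n^2/n!$. To
see this, suppose otherwise and multiply $X$ by an independent
$\mathrm{Beta}(1,c-1)$ variable $Y$. Then $XY$ has the moments $(c)_n$, which
determine the $\mathrm{Gamma}(c)$ law, so that $\Pr\{XY\le t\}=O(t^c)$ as
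$t\to0$. However, $\Pr\{XY\le t\}\ge\Pr\{X\le K\}\Pr\{Y\le t/K\}$, and for a
fixed large $K$ this is at least a positive multiple of $t$ for small $t$. This
contradiction shows that $f(1)>z$ whenever $\beta>\alpha$.

We compare this with the bound of Chen, Wang, and Yuan \cite{CWY24}, reading
their program in the number basis. It is the minimum of
\[
\Tr\rho\,(S_{11}+S_{22}-R_1Q-QR_1-R_2P-PR_2+Q^2+P^2)
\]
over Hermitian $R_j$ and $S_{jk}=S_{kj}$ such that the block matrix
$(S_{jk}-R_jR_k)$ is positive. Let $L_0=\sum_nw_n\ket{n+1}\bra n$ and
$\Delta=[L_0^\da,L_0]$. If $w_n$ is nondecreasing, then $\Delta\ge0$. Take
\[
R_1=\frac{L_0+L_0^\da}{\sqrt2},\quad R_2=\frac{i(L_0-L_0^\da)}{\sqrt2},\quad
S_{jj}=R_j^2+\frac\Delta2,\quad S_{12}=\frac{R_1R_2+R_2R_1}{2}.
\]
Since $[R_1,R_2]=i\Delta$, the block matrix is
$\frac12\left(\begin{smallmatrix}1&-i\\i&1\end{smallmatrix}\right)\otimes\Delta
\ge0$. The objective is $\sum_np_n(2w_n^2-4w_n^2+2n+1)=z$, so their bound is at
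most $z$.

For the states (\ref{eq:katz}), $w_n$ is nondecreasing precisely when
$(c-1)^2\le2$. Thus, for a phase-averaged coherent state with
$0<\beta\le\sqrt2$, their bound is at most $(1+\beta e^{-\beta})/2$, whereas
$f(1)$ is strictly larger. The exact EDR therefore improves on that bound even
for position and momentum, where the spectrum imposes no restriction.

\section{Locally uniform error and disturbance}

The {\em locally uniform} error $\overline\ep(A)$ of Ref.~\cite{Oza14a} is the
supremum of $\ep(A,\phi)$ over unit vectors in the cyclic subspace generated by
$A$ and the support of $\rho$. The locally uniform disturbance
$\overline\eta(B)$ is defined in the same way from $B$. Let $\Pi_A$ and $\Pi_B$
be the projections onto these two subspaces.

\begin{Theorem}\label{th:lu}
For a finite-level system and $e,h\ge0$, the following conditions are
equivalent.
\begin{enumerate}
\item Some measuring process has $\overline\ep(A)^2\le e$ and
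$\overline\eta(B)^2\le h$.
\item Some feasible family has $\Pi_A\cN\Pi_A\le e\Pi_A$ and
$\Pi_B\cD\Pi_B\le h\Pi_B$.
\end{enumerate}
\end{Theorem}

\begin{Proof}
Given (i), apply Lemma~\ref{le:nf} with $\cS=\Pi_A\cH$, and define $X_b,Y_b$ by
Eq.~(\ref{eq:XY}). Then Eqs.~(\ref{eq:D}) and (\ref{eq:nf}) give (ii). Given
(ii), the process constructed in the proof of Theorem~\ref{th:sdp} satisfies
Eqs.~(\ref{eq:D}) and (\ref{eq:below}) in every state, which gives (i).
\end{Proof}

\section{Scope and possible tests}

For finite-level systems, Theorems~\ref{th:sdp} and \ref{th:lu} reduce the
error-disturbance problem to a finite computation. In infinite dimensions,
Theorem~\ref{th:main} is exact but variational, and its limit may only be
approached. Our closed form (\ref{eq:closed}) for position and momentum is
restricted to equal weights and to the stated family.

The process (\ref{eq:opt}) can be described as follows. One measures $\{E_b\}$,
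reads the observable $M_b$ on the state that remains, and prepares the system in
an eigenstate of $B$ with eigenvalue $b$. Its error and disturbance are the
quantities already measured for spins by the three-state method
\cite{Oza04,Erh12}. Hence, the gap in Section~\ref{se:spin} could be tested with
a single mixed qubit as the object.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Hei27} Heisenberg W 1927 {\it Z. Phys.} {\bf 43} 172
\bibitem{Oza03} Ozawa M 2003 {\it Phys. Rev.} A {\bf 67} 042105
\bibitem{Oza14a} Ozawa M 2014 Heisenberg's uncertainty relation: Violation and
reformulation {\it J. Phys.: Conf. Ser.} {\bf 504} 012024
\bibitem{Bra13} Branciard C 2013 {\it Proc. Natl. Acad. Sci. USA} {\bf 110} 6742
\bibitem{Bra14} Branciard C 2014 {\it Phys. Rev.} A {\bf 89} 022124
(arXiv:1312.1857)
\bibitem{Oza14b} Ozawa M 2014 Error-disturbance relations in mixed states
(arXiv:1404.3388)
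\bibitem{CWY24} Chen H, Wang L and Yuan H 2023 Simultaneous measurement of
multiple incompatible observables and tradeoff in multiparameter quantum
estimation (arXiv:2310.11925)
\bibitem{PMP26} Simultaneous measurement of non-commuting observables: A
polynomial matrix programming approach 2026 (arXiv:2612.34136)
\bibitem{Hol73} Holevo A S 1973 {\it J. Multivariate Anal.} {\bf 3} 337
\bibitem{YKL75} Yuen H P, Kennedy R S and Lax M 1975 {\it IEEE Trans. Inf.
Theory} {\bf 21} 125
\bibitem{HO23} Hayashi M and Ouyang Y 2023 {\it Quantum} {\bf 7} 1094
(arXiv:2209.05218)
\bibitem{Ros68} Rosenblum M 1968 {\it J. Math. Anal. Appl.} {\bf 23} 139
\bibitem{DR09} Dritschel M A and Rovnyak J 2009 The operator Fej\'er--Riesz
theorem (arXiv:0903.3639)
\bibitem{SRW16} Schwonnek R, Reeb D and Werner R F 2016 Measurement uncertainty
for finite quantum observables (arXiv:1604.00382)
\bibitem{HW18} Hashagen A-L K and Wolf M M 2018 Universality and optimality in
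the information-disturbance tradeoff (arXiv:1802.09893)
\bibitem{Per71} Personick S D 1971 {\it IEEE Trans. Inf. Theory} {\bf 17} 240
\bibitem{FI08} Fujiwara A and Imai H 2008 {\it J. Phys. A: Math. Theor.}
{\bf 41} 255304
\bibitem{EMD11} Escher B M, de Matos Filho R L and Davidovich L 2011 {\it Nature
Phys.} {\bf 7} 406
\bibitem{Hal01} Hall M J W 2001 {\it Phys. Rev.} A {\bf 64} 052103
\bibitem{YL73} Yuen H P and Lax M 1973 {\it IEEE Trans. Inf. Theory} {\bf 19} 740
\bibitem{Hol77} Holevo A S 1977 {\it Rep. Math. Phys.} {\bf 12} 251
\bibitem{GW70} Gellar R and Wallen L J 1970 {\it Proc. Japan Acad.} {\bf 46} 375
\bibitem{HS00} Hayashi M and Sakaguchi F 2000 {\it J. Phys. A: Math. Gen.}
{\bf 33} 7793
\bibitem{Oza04} Ozawa M 2004 {\it Ann. Phys. (N.Y.)} {\bf 311} 350
\bibitem{Erh12} Erhart J, Sponar S, Sulyok G, Badurek G, Ozawa M and Hasegawa Y
2012 {\it Nature Phys.} {\bf 8} 185
\end{thebibliography}

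\end{document}
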